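\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathcal T}}
\def\NN{{\mathcal N}}
\def\DD{{\mathcal D}}
\def\JJ{{\mathcal J}}
\def\XX{{\mathcal X}}
\def\hh{{\mathfrak h}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\phi{\varphi}
\def\theta{\vartheta}
\def\norm#1{\|#1\|}
\def\jp#1{\langle #1\rangle}
\def\scapro#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Gap Filling at Grain Boundaries]{Gap Filling at Grain Boundaries:\\ Irrational Angles and the Optimal Rate}
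\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a bounded $\Z^2$-periodic potential and let $R_\theta$ be the Schr\"odinger operator obtained by rotating $V$ through an angle $\theta$ in the left half-plane. Hempel and Kohlmann showed that the spectrum of $R_\theta$ becomes dense in the gaps of $-\Delta+V$ as $\theta\to0$. We prove that it covers every gap completely whenever $\tan\theta$ is irrational, and that for all angles the remaining holes have length at most $C\theta$. This rate is optimal. Moreover, for every $V$ with a gap, complete filling fails at all small Pythagorean angles, where the spectrum in a compact part of the gap has exponentially small measure. We also show that the surface density of states exists in the gaps and, for irrational $\tan\theta$, dominates a multiple of Lebesgue measure.
\end{abstract}

\maketitle
\tableofcontents

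\section*{Introduction}

A metal or an alloy usually consists of many grains, which are copies of one crystal in different orientations. Where two grains meet, electrons can be trapped at energies that are forbidden inside either of them. Hempel and Kohlmann \cite{HK1} introduced the following model for this effect. Let $V\in L_\infty(\R^2,\R)$ be $\Z^2$-periodic, let $M_\theta$ be the rotation through $\theta\in(0,\pi/2)$, and put
\[
V_\theta(x,y):=\begin{cases}V(x,y),&x\ge0,\\ V(M_{-\theta}(x,y)),&x<0.\end{cases}
\]
The operators $H:=-\Delta+V$ and $R_\theta:=-\Delta+V_\theta$ are self-adjoint on $H^2(\R^2)$. We fix a spectral gap of $H$, that is, an interval $(a,b)$ with $a\ge\inf\sigma(H)$ which does not meet $\sigma(H)$. Let $m\ge1$ be the number of Bloch bands below it, and let
\[
\gamma(\theta):=\sup\{|I|\,;\ I\subset(a,b)\setminus\sigma(R_\theta)\text{ an interval}\},
\]
so that $\gamma(\theta)=0$ means $(a,b)\subset\sigma(R_\theta)$.

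The main theorem of \cite{HK1} says that $\gamma(\theta)\to0$ as $\theta\to0$ if $V$ is Lipschitz. It gives no rate, and it is left open there whether $\gamma(\theta)=0$ for most $\theta$ (Remark 0.2$(i)$). We settle both points. Put
\[
K:=\norm{V}_\infty,\qquad C_0:=4K\sqrt{b+K}.
\]
If $\tan\theta=p/q$ in lowest terms, we write $L:=\sqrt{p^2+q^2}$, and we call $\theta$ \emph{Pythagorean} if $L\in\N$.

\begin{theorem}\label{thmA}
Let $V$ be bounded, real and $\Z^2$-periodic, and let $0<\theta<\pi/2$.

$(a)$ If $\tan\theta\notin\Q$, then $\gamma(\theta)=0$ for every gap, and $\sigma(R_\theta)\supset[\inf\sigma(H),\infty)$.

$(b)$ For all $\theta$ we have $\gamma(\theta)\le C_0\theta$.

$(c)$ Let $\tan\theta\in\Q$. Then $\gamma(\theta)\le C_0/L$ if $\theta$ is not Pythagorean, and $\gamma(\theta)\le 2C_0/\sqrt{\pi L}$ if it is.
\end{theorem}

One might hope that a given gap is filled completely at \emph{all} small angles. This is false for every potential.

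\begin{theorem}\label{thmB}
Let $V$ be as above and let $J\subset(a,b)$ be a compact interval. There are $c,C,\theta_0>0$ such that, for every Pythagorean $\theta<\theta_0$,
\[
|\sigma(R_\theta)\cap J|\le Ce^{-c/\theta}\qquad\text{and}\qquad\gamma(\theta)\ge c/L.
\]
\end{theorem}

For $\theta=2\arctan(1/j)$, $j\in\N$ large, we have $L\le j^2+1$, and so $\gamma(\theta)\ge c\theta^2$. For suitable crystals the linear rate itself is attained.

\begin{theorem}\label{thmC}
There are a real $\Z^2$-periodic $V\in C^2(\R^2)$, a gap $(a,b)$ of $H$, and $c>0$ such that $\gamma(\theta)\ge c\theta$ whenever $\tan\theta=1/q$ with $q\in\N$ sufficiently large.
\end{theorem}

\begin{remarks}
$(i)$ The condition in Theorem \ref{thmA}$(a)$ is sharp. For each $\theta\le\pi/4$ with rational tangent, the muffin tin potentials of \cite[Prop.~4.3]{HK1} have $\gamma(\theta)>0$.

$(ii)$ The Pythagorean angles are dense. Thus, near $\theta=0$, the spectrum in $J$ is everything for a dense set of angles and almost nothing for another dense set.

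$(iii)$ The closest earlier result is due to Gontier \cite{G}, who proved that the gaps of a two-dimensional periodic operator are filled with edge spectrum when the crystal is cut along an incommensurate line. Theorem \ref{thmA}$(a)$ is the counterpart for a grain boundary, where two different lattices meet and their motions along the interface may be tied by a rational relation. For irrational edges in other models see \cite{AW,GGV}, and for the translational problem see \cite{HK2,HKSV}.
\end{remarks}

As in \cite{HK1,HK2}, the mechanism is that pushing one crystal into the interface drives states across the gap. We express this by a sum rule modelled on Kellendonk's identity between the pressure on a boundary and the integrated density of states \cite{Ke1,Ke2}. We then observe that a translation \emph{along} the interface, which does not change the spectrum, is equivalent modulo the two lattices to such a push. The shorter this push can be made, the shorter are the holes in the spectrum.

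Section 1 contains the sum rule, for two arbitrary crystals in any dimension. Theorem \ref{thmA} is deduced in Section 2, and the surface density of states is discussed in Section 3. Theorems \ref{thmB} and \ref{thmC} are proved in Sections 4 and 5. Section 6 has some extensions and open questions, and the Appendix collects standard localization estimates. We use Floquet theory and analytic perturbation theory as in \cite{RS}, and we write $\jp{x}:=(1+|x|^2)^{1/2}$.

\section{The dislocation problem for two crystals}

Here $d\ge2$, and points are written $z=(x,y)\in\R\times\R^{d-1}$. Let $V_\ell,V_r$ be real, bounded by $K$, and periodic with respect to lattices $\Lambda_\ell,\Lambda_r$. Suppose that $(a,b)$, $a\ge-K$, contains no spectrum of $H_\ell:=-\Delta+V_\ell$ or $H_r:=-\Delta+V_r$. Let $N_\ell,N_r$ be the values of their integrated densities of states on $(a,b)$. For $\omega=(u,v)$ in the torus $\Omega:=\R^d/\Lambda_\ell\times\R^d/\Lambda_r$ let
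\[
D_\omega:=-\Delta+W_\omega,\qquad W_\omega(z):=\begin{cases}V_\ell(z+u),&x<0,\\V_r(z+v),&x\ge0.\end{cases}
\]
Let $G\subset\Omega$ be the closure of the set of points $\eta(y):=((0,y),(0,y))$, $y\in\R^{d-1}$. It is a compact connected group, and $d\eta$ denotes its normalized Haar measure. The operator $D_{\omega+\eta(y)}$ is a translate of $D_\omega$, and $\omega\mapsto D_\omega$ is strongly resolvent continuous. Hence $\sigma(D_\omega)$ is constant on the cosets of $G$.

Let $\chi_i$ be the characteristic function of $i+[0,1)^d$, $i\in\Z^d$. Since $f(H_\ell)=f(H_r)=0$ for $f\in C_c^\infty(a,b)$, Lemma \ref{A1} gives the trace norm bound
\begin{equation}\label{decay}
\norm{\chi_i\partial^\alpha f(D_\omega)\chi_j}_1\le C_N\jp{i_1}^{-N}\jp{i-j}^{-N},\qquad|\alpha|\le2,\ N\in\N,
\end{equation}
with $C_N$ depending only on $N,K,f$ and $d$. For families $A=(A_\omega)$ which are covariant under translations in $y$ we use the trace per unit area
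\[
\TT_\omega(A):=\int_G\sum_{i\in\Z\times\{0\}}\tr(\chi_iA_{\omega+\eta}\chi_i)\,d\eta .
\]
By the invariance of $d\eta$ it is constant on cosets and cyclic. Cyclicity will only be applied to products whose factors decay rapidly off the diagonal, in Schatten norms that combine to the trace norm, with one factor decaying rapidly in $i_1$. Derivatives are moved together with an adjacent resolvent or function of $D$. The functional $\nu_\omega(f):=\TT_\omega(f(D))$ is a positive Radon measure on $(a,b)$, supported in $\sigma(D_\omega)$.

For $\xi=(\xi_\ell,\xi_r)\in\R^d\times\R^d$ we put $|\xi|:=\max\{|\xi_\ell|,|\xi_r|\}$ and
\[
\NN(\xi):=N_\ell\,\xi_\ell^1-N_r\,\xi_r^1 ,
\]
where the superscript denotes the $x$-component. We write $\xi\in G$ if the class of $\xi$ in $\Omega$ belongs to $G$.

\begin{proposition}\label{sumrule}
If $\xi\in G$ and $0\le f\in C_c^\infty(a,b)$, then
\begin{equation}\label{flux}
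|\NN(\xi)|\int f\,d\la\le C_0|\xi|\int_{-1/2}^{1/2}\nu_{t\xi}(f)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
(1) Assume first that $V_\ell,V_r$ are smooth. We write $D=D_{t\xi+\eta}$ and $\TT=\TT_{t\xi}$, and a dot denotes the derivative in $t$. We claim that
\begin{equation}\label{pressure}
\int_{-1/2}^{1/2}\TT_{t\xi}\big(\dot Wf(D)\big)\,dt=-\NN(\xi)\int f\,d\la .
\end{equation}
Choose $g\in C_c^\infty(\R)$ with $g(\la)=\int_\la^\infty f$ for $\la\ge-K-1$. As in the Appendix, $g(D)=\int R^n\,d\mu(\zeta)$ with $R=(D-\zeta)^{-1}$ and $n=d+1$. Let $s\in C^\infty(\R)$ vanish for $x\le1$ and equal $1$ for $x\ge2$, and put
\[
\DD:=s(-x)\,\xi_\ell\cdot\nabla+s(x)\,\xi_r\cdot\nabla,\qquad B:=\dot W-[\DD,D].
\]
Then $B$ is a differential operator of order two whose coefficients are bounded and supported in $\{|x|\le2\}$. From $\dot R=-R\dot WR=[\DD,R]-RBR$ we get
\[
\frac{d}{dt}g(D)=[\DD,g(D)]-\int\sum_{j=1}^nR^jBR^{n+1-j}\,d\mu .
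\]
Multiply by $\kappa_X(x):=\kappa(x/X)$, where $\kappa\in C_c^\infty(\R)$ equals $1$ near $0$, apply $\TT$, and let $X\to\infty$. All limits below are uniform in $t$.

By dominated convergence and cyclicity, the second term contributes
\[
-n\,\TT\Big(B\int R^{n+1}d\mu\Big)=\TT(Bg'(D))=-\TT(Bf(D))=-\TT(\dot Wf(D)).
\]
The last equality holds because $\TT([\DD,D]f(D))=0$, by \eqref{decay} and cyclicity.

The first term contributes $-\TT((\DD\kappa_X)g(D))$, where $\DD\kappa_X$ is the function $\xi_\ell^1\kappa_X'$ for $x<0$ and $\xi_r^1\kappa_X'$ for $x>0$. On the left part of its support, Lemma \ref{A1} lets us replace $g(D)$ by a translate of $g(H_\ell)$. This operator is $\int f$ times the spectral projection below the gap. The diagonal of the kernel of that projection is a continuous periodic function with mean $N_\ell$. Each of its non-constant Fourier modes is removed by the average over $G$ or, if it depends on $x$ only, by the integration against $\kappa_X'$ as $X\to\infty$. The right part is treated in the same way. Since $\int_{x<0}\kappa_X'=1=-\int_{x>0}\kappa_X'$, the first term tends to $-\NN(\xi)\int f$.

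As $\xi\in G$, the quantity $\TT_{t\xi}(\kappa_Xg(D))$ has the same value at $t=\pm1/2$. Integrating its derivative proves \eqref{pressure}.

(2) For $\psi\in H^1(\R^d)$, integrate by parts in each half-space and use
$\int_{x=0}|\psi|^2\le2\int_{\pm x>0}|\psi||\nabla\psi|$. This gives
\begin{equation}\label{form}
|\scapro{\psi}{\dot W\psi}|\le4K|\xi|\,\norm{\psi}\norm{\nabla\psi}\le|\xi|\scapro{\psi}{\Phi(D_\omega)\psi}
\end{equation}
for every $\omega$, where
\[
\Phi(\la):=\frac{C_0}2\Big(1+\frac{\la+K}{b+K}\Big).
\]
Note that $\Phi\le C_0$ on $(-\infty,b]$. If $f=f_1^2$ with a real $f_1\in C_c^\infty(a,b)$, it follows that
$|\TT(\dot Wf(D))|=|\TT(f_1(D)\dot Wf_1(D))|\le C_0|\xi|\nu_{t\xi}(f)$. This proves \eqref{flux} for such $f$, and for all $f\ge0$ by uniform approximation.

(3) For general $V_\ell,V_r$ we mollify, which does not increase $K$. The bulk operators converge in the norm resolvent sense. So $\supp f$ eventually lies in a common gap with the same $N_\ell,N_r$. By \eqref{decay} and the last part of Lemma \ref{A1}, both sides of \eqref{flux} converge.
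\end{proof}

\begin{corollary}\label{cor}
Let $\xi\in G$ and $\NN(\xi)\ne0$.

$(a)$ Every interval in $(a,b)\setminus\sigma(D_0)$ has length at most $C_0|\xi|$.

$(b)$ If $\R\xi\subset G$, then $(a,b)\subset\sigma(D_0)$, and $\nu_0(I)\ge|\NN(\xi)|\,|I|/(C_0|\xi|)$ for all Borel sets $I\subset(a,b)$.
\end{corollary}

\begin{proof}
In case $(b)$ we have $\nu_{t\xi}=\nu_0$, so that \eqref{flux} gives the claim.

For $(a)$, suppose that $(E-r,E+r)\subset(a,b)\setminus\sigma(D_0)$ with $r>\varrho:=C_0|\xi|/2$. Integrating \eqref{form}, and mollifying if necessary, we get
\[
\pm(W_{t\xi}-W_0)\le\tfrac12|\xi|\Phi(D_0),\qquad|t|\le1/2 .
\]
The affine function $\frac12|\xi|\Phi$ is at most $\varrho$ on $(-\infty,b]$, and its slope is less than $1$ because $\varrho<r\le b+K$. Hence the form of $D_{t\xi}$ is at most $E-r+\varrho$ on the spectral subspace of $D_0$ below $E$, and at least $E+r-\varrho$ on the subspace above $E$. Decompose $\psi=\psi_-+\psi_+$ accordingly. Then
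\[
\operatorname{Re}\scapro{\psi_+-\psi_-}{(D_{t\xi}-E)\psi}\ge(r-\varrho)\norm{\psi}^2 .
\]
So $\dist(E,\sigma(D_{t\xi}))\ge r-\varrho$ for all $|t|\le1/2$. This contradicts \eqref{flux} for $f$ supported near $E$.
\end{proof}

\section{The rotation problem}

We now take $d=2$, $V_r=V$, $V_\ell=V\circ M_{-\theta}$, $\Lambda_r=\Z^2$ and $\Lambda_\ell=M_\theta\Z^2$. Then $D_0=R_\theta$ and $N_\ell=N_r=m$. It remains to find suitable elements of $G$.

\begin{proof}[Proof of Theorem \ref{thmA}]
$(a)$ If $\tan\theta\notin\Q$, the $y$-axis is dense in $\R^2/\Lambda_\ell$. So $G$ projects onto this torus, and the Lie algebra of $G$ projects onto $\R^2$. On the other hand, the projection of $G$ to $\R^2/\Z^2$ is the circle $\{x=0\}$. The Lie algebra therefore contains a vector
\begin{equation}\label{xi}
\xi=((1,0),(0,c_\theta)),\qquad c_\theta\in\R,
\end{equation}
for which $\NN(\xi)=m\ne0$. By Corollary \ref{cor}$(b)$ every gap is contained in $\sigma(R_\theta)$. Weyl sequences supported in the right half-plane show that $\sigma(H)\subset\sigma(R_\theta)$.

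$(b)$ Since $(-\sin\theta,\cos\theta)\in\Lambda_\ell$ and $(0,1)\in\Lambda_r$, the point $\eta(1)\in G$ is represented by
\[
\xi=((\sin\theta,1-\cos\theta),0).
\]
Here $|\xi|=2\sin(\theta/2)\le\theta$ and $\NN(\xi)=m\sin\theta\ne0$, so Corollary \ref{cor}$(a)$ applies.

$(c)$ If $\tan\theta=p/q$, the $x$-components of $\Lambda_\ell$ form the group $L^{-1}\Z$, and $\Lambda_\ell$ meets the $y$-axis in $\{0\}\times L\Z$.

Let $L$ be irrational. Then the points $\eta(jL)$, $j\in\Z$, are dense in the circle $\{(0,(0,y))\}$. Hence $G$ contains all points $((0,y),0)$. Subtracting a vector of $\Lambda_\ell$ with $x$-component $-1/L$, we see that $\xi=((1/L,0),0)\in G$.

Let $L\in\N$, so that $L\ge5$. Then $(\xi_\ell,0)\in G$ for all $\xi_\ell$ in the lattice $\Lambda_\ell+\Z(0,1)$. This lattice meets the $y$-axis in $\{0\}\times\Z$ and has covolume $1/L$. By Minkowski's theorem it contains some $\xi_\ell\ne0$ with $|\xi_\ell|\le2/\sqrt{\pi L}<1$, and such a vector is not vertical.

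In both cases Corollary \ref{cor}$(a)$ gives the claim.
\end{proof}

\section{The surface density of states}

Let $\nu$ be the measure $\nu_0$ belonging to $R_\theta$. Let $N_I(R_\theta^{(n)})$ be the number of eigenvalues in $I$ of the Dirichlet restriction $R_\theta^{(n)}$ of $R_\theta$ to $(-n,n)^2$. In \cite[Section 3]{HK1} this number is bounded above by $Cn\log n$, and below by $cn$ for small $\theta$ outside a countable set, with an unspecified $c$.

\begin{theorem}\label{thmD}
For all $\theta$ and all $f\in C_c(a,b)$,
\[
\lim_{n\to\infty}\frac1{2n}\tr\big(\chi_{\{|y|<n\}}f(R_\theta)\chi_{\{|y|<n\}}\big)=\int f\,d\nu .
\]
For open intervals $I$ with $\overline I\subset(a,b)$,
\[
\nu(I)\le\liminf_{n\to\infty}\frac{N_I(R_\theta^{(n)})}{2n}\le\limsup_{n\to\infty}\frac{N_I(R_\theta^{(n)})}{2n}<\infty .
\]
If $\tan\theta\notin\Q$, then $\nu(I)\ge c|I|$ with $c>0$ independent of $I$. If $1$, $\sin\theta$ and $\cos\theta$ are rationally independent, one may take $c=m/C_0$.
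\end{theorem}

\begin{proof}
By positivity it suffices to consider smooth $f\ge0$. By \eqref{decay} and Lemma \ref{A1}, the function $\eta\mapsto\sum_{i\in\Z\times\{0\}}\tr\chi_if(D_\eta)\chi_i$ is continuous on $G$. The flow $y\mapsto\eta(y)$ is uniquely ergodic, which gives the limit.

By Lemma \ref{A1}, the local traces of $f(R_\theta^{(n)})$ and $f(R_\theta)$ at $i$ differ by $O(\jp{r}^{-N})$, where $r$ is the distance from $i$ to the boundary of the square. Summing over the square and using \eqref{decay} gives $\tr f(R_\theta^{(n)})=O(n)$. Summing only over $|i_1|\le\sqrt n$, $|i_2|\le n-\sqrt n$ gives $\tr f(R_\theta^{(n)})\ge2n\nu(f)-o(n)$. This proves the second claim.

The last claim is Corollary \ref{cor}$(b)$ with $\xi$ as in \eqref{xi}. Under rational independence $G$ is three-dimensional by Kronecker's theorem, and we may take $c_\theta=0$.
\end{proof}

\section{Pythagorean angles}

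For small $\theta$ the two grains almost match on a disc of radius of order $1/\theta$ around the origin. This disc acts as a barrier for the surface states, in the spirit of \cite{SS}.

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $|J|>0$. Let $J'\subset(a,b)$ be a compact interval with $J$ in its interior.

(1) For $\delta>0$ let $\tilde V:=V_\theta$ on $\{|z|<\delta/\theta\}$ and $\tilde V:=V$ elsewhere. On this disc $|M_{-\theta}z-z|\le\delta$. Approximating $V$ in $L_2$ by Lipschitz periodic functions, we see that $\sup_i\norm{\chi_i(\tilde V-V)}_{L_2}\to0$ as $\delta\to0$, uniformly in $\theta$. Hence $(\tilde V-V)(1-\Delta)^{-1}\to0$ in norm. Fix $\delta$ so small that $\sigma(-\Delta+\tilde V)$ keeps a fixed positive distance from $J'$.

For $i=(i_1,0)$ put $r_i:=(|i_1|+\delta/\theta)/8$. The ball $B_i$ of radius $r_i$ about $i$ lies in the disc or in one of the two half-planes. So on $B_i$ the potential $V_\theta$ coincides with $\tilde V$, $V$ or $V\circ M_{-\theta}$. Let $\psi$ be a local solution of $(R_\theta-\la)\psi=0$ with $\la\in J'$. Cutting off $\psi$ inside $B_i$ and applying \eqref{CT}, we obtain for small $\theta$
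\begin{equation}\label{barrier}
\norm{\chi_i\psi}+\norm{\chi_i\nabla\psi}\le Ce^{-cr_i}\norm{\psi}_{L_2(B_i)} .
\end{equation}
The same estimate holds for every $i\in\Z^2$ with $|i_1|$ large if we take $r_i=|i_1|$.

(2) For Pythagorean $\theta$ the potential $V_\theta$ has period $L$ in $y$. Let $R(k)$ be the operator on $\R\times(0,L)$ with the condition $\psi(x,y+L)=e^{ik}\psi(x,y)$. Then $\sigma(R_\theta)=\bigcup_{0\le k\le2\pi}\sigma(R(k))$. The spectrum of $R(k)$ in $(a,b)$ is discrete. It consists of analytic branches $\la_n(k)$ with orthonormal eigenfunctions $\psi_n$, which we extend to $\R^2$.

Let $\sum'$ denote summation over those $n$ with $\la_n(k)\in J'$. The Hilbert--Schmidt norm of $\chi_j(R(k)+K+1)^{-1}$ is bounded uniformly in $j$, $k$ and $L$. So $\sum'\norm{\chi_j\psi_n}^2\le C$ for all $j$, and \eqref{barrier} yields
\[
{\sum}'\,1\le CL,\qquad{\sum}'\norm{\psi_n}^2_{H^1(\R\times(0,1))}\le Ce^{-c/\theta}.
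\]
The dependence on $k$ can be removed from the boundary condition by a gauge transformation whose gradient is supported in $0\le y\le1$. This shows that
$\la_n'(k)=2\operatorname{Im}\int_{\R\times(0,1)}\overline{\psi_n}\,\partial_y\psi_n$. Therefore
\[
{\sum}'\,|\la_n'(k)|\le Ce^{-c/\theta},\qquad0\le k\le2\pi .
\]

(3) For small $\theta$, a branch that meets $J$ thus stays in $J'$ for all $k\in[0,2\pi]$. There are at most $CL$ such branches, and their ranges have total length at most $2\pi Ce^{-c/\theta}$. Both assertions follow.
\end{proof}

\section{A crystal with holes of order $\theta$}

We first describe the idea. Near the interface, $R_\theta$ looks like a dislocation operator with a normal shift $t\approx\theta y$ and a tangential shift $s$, which varies much more slowly. If a surface band crosses the energy $E$ at $t=\tau(k,s)$, the levels near $E$ form a ladder with spacing of order $\theta$. The position of the ladder is governed by the mean of $\tau$ over the quasi-momentum $k$. In general this mean depends on $s$, and the ladder is smeared out. We construct a potential for which it does not depend on $s$.

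Let $\hh:=L_2(\R\times(0,1))$. The \emph{$k$-fibre} of an operator with period $1$ in $y$ is its realization in $\hh$ with the condition $u(x,y+1)=e^{ik}u(x,y)$. We expand $u=\sum_ju_j(x)e^{i(2\pi j+k)y}$. A bar denotes the mean over $k\in\R/2\pi\Z$. For $r>1$ let $\XX_r$ be the space of $1$-periodic functions with $\sup_n\jp n^r|\hat f_n|<\infty$. Since
\begin{equation}\label{conv}
\jp\cdot^{-r}*\jp\cdot^{-r}\le C\jp\cdot^{-r}\qquad\text{on }\Z,
\end{equation}
$\XX_r$ is a Banach algebra. Note that $\XX_4\subset C^2$.

\subsection*{The potential}
The operator $-\Delta-e^{-x^2}(1+|y|)e^{-|y|}$ on $\R^2$ has a simple negative ground state. Choose a negative energy above it and below the rest of the spectrum, and periodize the potential in $y$ with a large period. By the IMS localization formula and min-max, each fibre then has exactly one eigenvalue below that energy, and the rest of its spectrum lies strictly above. The Fourier transform of $(1+|y|)e^{-|y|}$ is $4(1+\xi^2)^{-2}$. After rescaling we thus have a Gaussian $\alpha$, a $1$-periodic $w>0$, and $E<0$ with the following properties:
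\begin{itemize}
\item $c\jp n^{-4}\le\hat w_n\le C\jp n^{-4}$ for all $n$;
\item each $k$-fibre of the \emph{column operator} $-\Delta-\alpha(x)w(y)$ has exactly one eigenvalue in $(-\infty,E]$, and it is simple and less than $E$.
\end{itemize}
For a large even integer $X$ and a small real $\beta\in\XX_4$ put
\begin{equation}\label{V}
V(x,y):=\sum_{j\in\Z}\Big(\alpha(x-jX)\beta(y)-\alpha(x-X/2-jX)w(y)\Big).
\end{equation}
This potential is $(X\Z)^2$-periodic. By scaling, it suffices to prove Theorem \ref{thmC} for such a $V$.

For $|t|\le X/2$ let $D(t,s,k)$ be the $k$-fibre of $-\Delta+W_{t,s}$, where
\[
W_{t,s}(x,y):=\begin{cases}V(x+t+X/2,y),&x<0,\\V(x,y+s),&x\ge0.\end{cases}
\]
We also allow $X=\infty$. In that case $W_{t,s}$ is $-\alpha(x+t)w(y)$ on the left and $\alpha(x)\beta(y+s)$ on the right.

Let $D^0(t,k)$ be the operator with $X=\infty$ and $\beta=0$. It is a translate of the column operator with the potential switched off for $x>t$. By min-max it has at most one eigenvalue in $(-\infty,E]$. It has none for $t\ll0$, and it has one below $E$ for $t\gg0$.

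Since $\hat w_n>0$, replacing each coefficient $\psi_j(x)$ by its modulus does not increase the quadratic form. So a ground state may be chosen with $\psi_j\ge0$, and the eigenvalue equation then gives $\psi_j(x)>0$ for all $j$ and $x$. The derivative of the eigenvalue in $t$ is $-\alpha(t)\int_0^1w|\psi(0,y)|^2dy<0$.

Hence $E\in\sigma(D^0(t,k))$ for exactly one value $t=\tau^0(k)$. Let $\psi^0(k)$ be the corresponding normalized ground state with positive coefficients, and let
\[
\kappa^0(k):=\scapro{\psi^0}{\partial_tW\psi^0}<0 .
\]
These three functions are smooth and periodic in $k$.

\begin{lemma}\label{tune}
For large $X$ there are real $\beta=\beta_X$, tending to $0$ in $\XX_4$ as $X\to\infty$, such that the following holds.

$(i)$ $E$ lies in a gap of $H$. For $|t|\le X/2$ we have $E\in\sigma(D(t,s,k))$ for exactly one value $t=\tau(k,s)$, and $E$ is then a simple isolated eigenvalue. Let $\psi(k,s)$ be the eigenfunction with $\scapro{\psi^0}{\psi}=1$. Then $\tau$ and $\jp x\psi\in\hh$ are smooth and periodic in $k$, uniformly in $s$.

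$(ii)$ As $X\to\infty$, $\tau\to\tau^0$ and $\jp x\psi\to\jp x\psi^0$ in $C^1$ with respect to $k$, uniformly in $s$.

$(iii)$ The mean $\overline\tau$ does not depend on $s$.
\end{lemma}

\begin{proof}
(1) \emph{Away from the crossing.} Let $X$ be large and $\beta$ small. On any slab of fixed width, $V$ is uniformly close to a translate of the column potential. On such a slab around $x=0$, $W_{t,s}$ is uniformly close to the potential of $D^0(t,k)$. Lemma \ref{A2} therefore shows that $E\notin\sigma(H)$. It also shows that $E\notin\sigma(D(t,s,k))$ outside any prescribed neighbourhood of $t=\tau^0(k)$. A trial function on one column gives $\inf\sigma(H)<E$. The essential spectrum of $D(t,s,k)$ is contained in $\sigma(H)$.

Fix a real $k_0$. In steps (2)--(4), $(t,k,\beta)$ ranges over a small complex neighbourhood of $(\tau^0(k_0),k_0,0)$ which is independent of $X$, and $X\le\infty$ is large. We call this point, with $X=\infty$, the \emph{centre}. All objects will be holomorphic in $(t,k,\beta)$, and all bounds and limits will be uniform.

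(2) \emph{Half-cylinder estimates.} For $r>1$ and a Banach space $Y$, let $\JJ_r(Y)$ be the space of matrices $(S_{jj'})$ of operators on $Y$ with $\sup\jp{j-j'}^r\norm{S_{jj'}}<\infty$. By \eqref{conv} this is a Banach algebra, as in \cite{J}. Let $\Pi$ be the projection onto the indices $|j|\le j_0$, and $\Pi':=1-\Pi$. If $\Pi'S\Pi'$ is small, then $Z':=(\Pi'(1+S)\Pi')^{-1}$ is given by a Neumann series. If $1+S$ is also invertible, then
\begin{equation}\label{schur}
(1+S)^{-1}=Z'+(\Pi-Z'S\Pi)\,\Pi(1+S)^{-1}\Pi\,(\Pi-\Pi SZ').
\end{equation}
So the norm of the inverse in $\JJ_r$ is controlled by its finitely many central entries.

Consider one of the half-cylinders $\pm x>0$, with $s=0$. Let $U$ be the potential there, written as a matrix in the Fourier modes. Put $\mu_j:=((2\pi j+k)^2-E)^{1/2}$. Let $\Gamma$ be the diagonal matrix of the Dirichlet resolvents $\Gamma_j=(-\partial_x^2+\mu_j^2)^{-1}$ on the half-line.

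At the centre, $E$ lies strictly below the spectrum of the Dirichlet problem, because $\psi^0$ does not vanish on $\{x=0\}$. By Lemma \ref{A2} and perturbation, $1+U\Gamma$ has a uniformly bounded inverse in $L_2$. This remains true after conjugation with $e^{\delta|x|}$ for a small $\delta>0$.

Let $Y$ be $L_2\cap L_\infty$ of the half-line, with or without this weight. Then $U$ is bounded in $\JJ_4(Y)$ and $\norm{\Gamma_j}_{Y\to Y}\le C\jp j^{-2}$. The central entries of $(1+U\Gamma)^{-1}=1-U\Gamma(1+U\Gamma)^{-1}$ are bounded on $Y$, since $\Gamma$ maps $L_2$ into $L_\infty$. By \eqref{schur},
\[
T:=(1+U\Gamma)^{-1}U\quad\text{is bounded in }\JJ_4(Y).
\]
Indicating the value of $X$ by a superscript, we have
\[
T^X-T^\infty=(1-T^\infty\Gamma)(U^X-U^\infty)(1-\Gamma T^X),
\]
and $e^{-\delta|x|}(U^X-U^\infty)\to0$ in $\JJ_4$. So $T^X\to T^\infty$ in the $\JJ_4$-norm for entries that map the weighted space to the unweighted one.

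(3) \emph{Reduction to the interface.} Let $p_j(x):=e^{-\mu_j|x|}$. The solution at energy $E$ with boundary values $(c_j)$ at $x=0$ is
\begin{equation}\label{ext}
(1-\Gamma T)(c_jp_j)_{j\in\Z}.
\end{equation}
Its outward normal derivative has the coefficients $\mu_jc_j+\sum_{j'}A_{jj'}c_{j'}$, where $A_{jj'}:=\int p_j\,T_{jj'}p_{j'}\,dx$. Since $\norm{p_j}_{L_1}\le C/\jp j$, step (2) gives $|A_{jj'}|\le C\jp{j-j'}^{-4}/\jp j$. The transposed problem gives the same bound with $\jp{j'}$ in place of $\jp j$. Hence $B_{jj'}:=A_{jj'}/(2\sqrt{\mu_j}\sqrt{\mu_{j'}})$ satisfies
\begin{equation}\label{B}
|B_{jj'}|\le C\jp{j-j'}^{-11/2}\min\{\jp j,\jp{j'}\}^{-1/2}.
\end{equation}
The same argument shows that $B^X\to B^\infty$ in $\JJ:=\JJ_{11/2}(\mathbb C)$.

Write $B^\ell$ and $B^r$ for the two sides. The matrix $B^r$ is small in $\JJ$, as it vanishes for $X=\infty$, $\beta=0$. The shift by $s$ turns it into $B^r(s):=(e^{2\pi i(j-j')s}B^r_{jj'})$. Matching the normal derivatives, we see that the eigenfunctions of $D(t,s,k)$ at $E$ correspond to the kernel of $1+B^\ell+B^r(s)$ in $\ell_2(\Z)$.

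(4) \emph{Regularity in $s$.} Let $\delta_0\in\ell_2(\Z)$ be the unit vector at $0$, and let $\Pi_0$ be the projection onto it. At the centre $B^\ell$ is compact. Moreover $1+B^\ell\ge0$, because its form is that of $D^0-E$ on the solutions \eqref{ext}. Its kernel is spanned by a vector $c$ with $c_0=1$. So $1+B^\ell+\Pi_0$ is invertible. By \eqref{schur} and \eqref{B}, $Z:=(1+B^\ell+\Pi_0)^{-1}$ lies in $\JJ$ at the centre, and hence it is bounded in $\JJ$ nearby. Put
\[
F(t,s):=\scapro{\delta_0}{(Z^{-1}+B^r(s))^{-1}\delta_0}=\sum_{N\ge0}(-1)^N\scapro{\delta_0}{Z(B^r(s)Z)^N\delta_0}.
\]
Then $E$ is an eigenvalue if and only if $F(t,s)=1$. In that case it is simple, and the kernel is spanned by $(Z^{-1}+B^r(s))^{-1}\delta_0$.

The $n$-th Fourier coefficient in $s$ of the $N$-th term is a sum over closed paths in $\Z$. The $B^r$-steps of such a path add up to $n$, and so its $Z$-steps add up to $-n$. Applying \eqref{conv} to the two kinds of steps separately, we bound this coefficient by
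\[
C^{2N+1}\norm Z_\JJ^{N+1}\norm{B^r}_\JJ^N\jp n^{-11}.
\]
Thus $F(t,\cdot)$ is holomorphic with values in $\XX_{11}$, and $F^X\to F^\infty$ in this space.

At the centre, $F=1$ and $\partial_tF=-\scapro{c}{\partial_tB^\ell c}$ is a non-zero multiple of $\kappa^0(k_0)$, independent of $s$. We may substitute elements of the algebra $\XX_{11}$ into the power series of $F$ in $t$. After shrinking the neighbourhood, the contraction principle gives a solution $\tau^X(k,\cdot\,;\beta)\in\XX_{11}$ of $F(\tau(s),s)=1$. It is holomorphic in $(k,\beta)$ and converges to $\tau^\infty$ as $X\to\infty$. For each $s$ it is the only zero of $F-1$ in a fixed disc, by Rouch\'e's theorem, and so it is real for real data.

The eigenfunctions are given by \eqref{ext}. They are bounded in the exponentially weighted space and converge in $\hh$, so they also converge with the weight $\jp x$. We cover $[0,2\pi]$ by finitely many neighbourhoods and use Cauchy's estimates. Together with step (1), this proves $(i)$ and $(ii)$ for any choice of real $\beta_X\to0$.

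(5) \emph{The choice of $\beta$.} Let $\XX_r^0$ consist of the real functions in $\XX_r$ with mean zero. Let $\Psi^X(\beta)\in\XX_{11}^0$ be the function $s\mapsto\overline{\tau^X}(s;\beta)$ minus its mean in $s$. On a ball in $\XX_4^0$ we have $\Psi^X\to\Psi^\infty$ in $C^1$, and $\Psi^\infty(0)=0$. By first order perturbation theory, the derivative of $\Psi^\infty$ at $0$ multiplies $\hat\beta_n$ by
\[
\rho_n:=\frac1{2\pi}\int_0^{2\pi}\frac1{|\kappa^0(k)|}\int_0^\infty\alpha(x)\sum_j\psi^0_j(x)\psi^0_{j+n}(x)\,dx\,dk .
\]
All terms are positive. For $x\ge0$ we have $\psi^0_n(x)=\psi^0_n(0)e^{-\mu_nx}$, and the eigenvalue equation gives
\[
\psi^0_n(0)\ge\frac{\hat w_n}{2\mu_n}\int_{-1}^0e^{\mu_nx}\alpha(x+\tau^0)\psi^0_0(x)\,dx\ge c\jp n^{-6}.
\]
The term $j=0$ alone then shows that $\rho_n\ge c\jp n^{-7}$. As $4+7=11$, the derivative is an isomorphism from $\XX_4^0$ onto $\XX_{11}^0$. By the contraction principle, $\Psi^X$ has a zero $\beta_X$ for large $X$, and $\beta_X\to0$. This is $(iii)$.
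\end{proof}

\subsection*{The ladder}
We now derive a Bohr--Sommerfeld condition. The argument is an elementary version of the effective Hamiltonian method; cf.\ \cite{GMS}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $V$ be given by \eqref{V} and Lemma \ref{tune}, and let $(a,b)$ be the gap containing $E$. Let $\tan\theta=1/q$ and $h:=\sin\theta$. Suppose that $E':=E+h\la\in\sigma(R_\theta)$, where $\la$ lies in a bounded set. In steps (1)--(3) the constants may depend on $X$, but not on $h$, $\la$ or $s$.

(1) \emph{Localization.} Take a unit vector $v_0$ in the spectral subspace of $R_\theta$ for $[E'-h^2,E'+h^2]$. By \eqref{decay}, $\norm{\jp x^2v_0}\le C$.

Consider the strips $\dist(hy,X\Z)\le3$. On balls of fixed radius about their points, $V_\theta$ either equals a bulk potential or is within $O(h)$ of a vertical translate of some $W_{t,s}$ with $X/2-3\le|t|\le X/2$. For these $t$, the energy $E$ is uniformly separated from the spectra of all fibres. Let $\zeta(hy)$ be a smooth periodic cut-off, supported in the strips and equal to $1$ where $\dist(hy,X\Z)\le2$. Then $(R_\theta-E)\zeta v_0=O(h)$, and Lemma \ref{A2} gives $\norm{\zeta v_0}_{H^2}\le Ch$.

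Let $\zeta_j(hy)$ be translates of a cut-off which equals $1$ for $hy-jX\in[2,X-2]$ and is supported where $hy-jX\in[1,X-1]$. Their derivatives are $O(h)$ and are supported where $\zeta=1$. Therefore
\[
\sum_j\Big(h^{-4}\norm{(R_\theta-E')\zeta_jv_0}^2+\norm{\jp x^2\zeta_jv_0}^2\Big)\le C\le 2C\sum_j\norm{\zeta_jv_0}^2 .
\]
Choose $j$ with $\zeta_jv_0\ne0$ for which the corresponding inequality holds for the single term. Normalize $\zeta_jv_0$, move the origin to $y=(j+\frac12)X/h$, and call the result $v$. It is supported in $|hy|\le X/2-1$.

Since $X$ is even and $\cos\theta=qh$, the potential now reads
\[
V(x\cos\theta+hy+X/2,\ y\cos\theta-hx)\quad(x<0),\qquad V(x,y+s)\quad(x\ge0),
\]
for some $s$, which we suppress from now on. Write $y=n+y'$ with $n\in\Z$ and $0\le y'<1$, so that $L_2(\R^2)=\ell_2(\Z;\hh)$. By Taylor's formula, on the support of $v$ the potential in the $n$-th cell is $W_{hn}+hW^1_{hn}+O(h^2\jp x^2)$, where
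\[
W^1_t(x,y'):=\chi_{\{x<0\}}\big(y'\partial_xV-(x+t/2)\partial_yV\big)\big|_{(x+t+X/2,\,y')} .
\]
Consequently,
\begin{equation}\label{quasi}
(-\Delta+W_{hn}-E)v=h(\la-W^1_{hn})v+O(h^2),\qquad\norm v=1,\quad\norm{\jp x^2v}\le C .
\end{equation}
In $W_t$ and $W^1_t$ we replace $t$ by a smooth non-decreasing function of $t$ with values in $[-X/2,X/2]$, equal to $t$ for $|t|\le(X-1)/2$ and constant for large $|t|$. This does not affect \eqref{quasi}.

(2) \emph{Symbols.} A symbol is a smooth function $a(t,k)$ on $\R\times\R/2\pi\Z$, with values in the bounded operators between two Hilbert spaces, all of whose derivatives are bounded. Put
\[
(\Op(a)u)_n:=\frac1{2\pi}\int_0^{2\pi}e^{ikn}a(hn,k)\hat u(k)\,dk,\qquad\hat u(k):=\sum_ne^{-ikn}u_n .
\]
Expanding in a Fourier series in $k$ and using Taylor's formula in $t$, one sees that $\Op(a)$ is uniformly bounded and that
\begin{equation}\label{comp}
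\Op(a_1)\Op(a_2)=\Op(a_1a_2-ih\,\partial_ka_1\,\partial_ta_2)+O(h^2).
\end{equation}

Let $\Gamma_0(k)$ be the $k$-fibre of $(-\Delta-E)^{-1}$, and put
\[
P(t,k):=1+W_t\Gamma_0(k),\qquad u:=(-\Delta-E)v .
\]
Then $c\le\norm u\le C$, and the left-hand side of \eqref{quasi} is $\Op(P)u$. In particular $\Op(P)u=O(h)$.

By Lemma \ref{tune}, $P$ is invertible off the curve $t=\tau(k)$. On the curve its kernel is spanned by $\phi:=(-\Delta-E)\psi$, and $\psi^*P=0$, where $\psi^*:=\scapro\psi\cdot$. For large $X$ we have $\kappa:=\scapro{\psi}{\partial_tW\psi}\ne0$ by $(ii)$, so the eigenvalue crosses $E$ transversally. Hence, near the curve,
\[
P^{-1}=(-\Delta-E)(D-E)^{-1}=\frac{\phi\psi^*}{\kappa\,(t-\tau)}+\text{a smooth term}.
\]
If a symbol $a$ satisfies $a(\tau(k),k)\phi(k)=0$ for all $k$, then $aP^{-1}$ is therefore a symbol, and \eqref{comp} gives
\begin{equation}\label{div}
\Op(a)u=O(h).
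\end{equation}

(3) \emph{Quantization.} Put $g:=\psi^*P/(t-\tau)$. Both $g$ and $tg$ are symbols. On the curve, $g\phi=\kappa$ and $(\partial_tg)\phi=\frac12\scapro\psi{\partial_t^2W\psi}$. Let $\xi:=\Op(g)u\in\ell_2(\Z)$. Applying \eqref{div} to $1-\phi\kappa^{-1}g$ gives $u=\Op(\phi/\kappa)\xi+O(h)$, so $\norm\xi\ge c$. Two applications of \eqref{comp} give
\[
(hn-\Op(\tau))\xi=\Op(\psi^*)\Op(P)u+ih\Op(\partial_k\psi^*\,\partial_tP+\tau'\partial_tg)u+O(h^2).
\]
We insert \eqref{quasi}; the linear growth of $W^1$ in $x$ is absorbed by $\psi^*$. The right-hand side becomes $h\Op(r)u+O(h^2)$ with the symbol
\[
r:=\psi^*(\la-W^1)\Gamma_0+i\,\partial_k\psi^*\,\partial_tP+i\tau'\partial_tg .
\]
On the curve we have $r\phi=\kappa r_0$, where
\begin{equation}\label{r0}
r_0(k):=\frac1\kappa\Big(\scapro\psi{(\la-W^1)\psi}+i\scapro{\partial_k\psi}{\partial_tW\psi}+\frac i2\tau'\scapro\psi{\partial_t^2W\psi}\Big).
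\end{equation}
By \eqref{div} for $r-r_0g$, we have $\Op(r)u=\Op(r_0)\xi+O(h)$. Thus, in $L_2(\R/2\pi\Z)$,
\[
(ih\partial_k-\tau-hr_0)\hat\xi=O(h^2).
\]
Let $z:=\overline\tau/h+\overline{r_0}$ and $S(k):=\int_0^k(\tau/h+r_0-z)$. The function $e^{iS}$ is periodic, and its modulus is bounded above and below because $\tau$ is real. We obtain $(i\partial_k-z)(e^{iS}\hat\xi)=O(h)$, and hence
\begin{equation}\label{BS}
\dist(\overline\tau/h+\overline{r_0},\Z)\le Ch .
\end{equation}
(As before, the bars denote means over $k$.)

(4) \emph{Conclusion.} As $X\to\infty$, the functions $W^1$, $\partial_tW$ and $\partial_t^2W$ converge locally uniformly to their counterparts for $X=\infty$. For bounded $t$ they are bounded by $C\jp x$, uniformly in $X$. Their limits do not depend on $s$. By \eqref{r0} and Lemma \ref{tune}$(ii)$,
\[
\overline{r_0}\to z_0+\la z_1,\qquad z_1:=\frac1{2\pi}\int_0^{2\pi}\frac{dk}{\kappa^0(k)}<0,
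\]
uniformly in $s$ and in bounded $\la$, with $z_0$ independent of $s$. Fix $X$ so large that the error is at most $1/8$ for $0\le\la\le2/|z_1|$.

By Lemma \ref{tune}$(iii)$, $\overline\tau$ does not depend on $s$ either. So for each $h$ there is an interval of length $1/(2|z_1|)$ in $[0,2/|z_1|]$, independent of $s$, on which
\[
\dist(\overline\tau/h+\operatorname{Re}z_0+\la z_1,\Z)\ge1/4 .
\]
For $\la$ in this interval and small $h$, \eqref{BS} fails for every $s$. Hence $E+h\la\notin\sigma(R_\theta)$, and $\gamma(\theta)\ge\sin\theta/(2|z_1|)$.
\end{proof}

\section{Some extensions and remarks}

(1) Corollary \ref{cor} holds in all dimensions and for two different materials. Suppose that $N_\ell>0$ and that the interface $\{x=0\}$ is a lattice hyperplane for $\Lambda_r$ but not for $\Lambda_\ell$. Then it is dense in $\R^d/\Lambda_\ell$, and the proof of Theorem \ref{thmA}$(a)$ applies without change. So the common gap is filled completely. In particular, if $V$ is $\Z^d$-periodic and the left half-space carries $V\circ M^{-1}$ with $M\in O(d)$, all gaps are filled unless $M^{-1}e_1$ is a multiple of an integer vector. This bears on the question about rotations in $\R^3$ in \cite[Section 5]{HK1}.

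(2) If $V$ is Lipschitz, then \eqref{form} holds with $\Phi$ replaced by the Lipschitz constant. This constant may then be used in place of $C_0$ throughout.

(3) Some finer questions remain open. At small Pythagorean angles we only locate $\gamma(\theta)$ between $c/L$ and $C/\sqrt L$. The potential of Theorem \ref{thmC} is tuned, and we have not determined the rate for a generic $V$. Our results say nothing about the spectral type when $\tan\theta$ is irrational.

\appendix
\section{Localization estimates}

Let $D=-\Delta+W$ in $L_2(\R^d)$, $d\ge2$, with $|W|\le K$. Let $\zeta$ range over a bounded set, and put $R=(D-\zeta)^{-1}$ and $\delta=\min\{1,\dist(\zeta,\sigma(D))\}>0$. The Combes--Thomas estimate \cite{CT} and local elliptic regularity give
\begin{equation}\label{CT}
\norm{\chi_i\partial^\alpha R\chi_j}+\norm{\chi_iR\chi_j}_d\le C\delta^{-1}e^{-c\delta|i-j|},\qquad|\alpha|\le2 .
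\end{equation}
Here $\norm\cdot_p$ is the Schatten norm, and we use that the embedding of $H^2$ into $L_2$ on a unit cube is in the Schatten class of order $d$. The same bound holds for Dirichlet operators on the cubes $(-n,n)^d$, uniformly in $n$.

For $\phi\in C_c^\infty(\R)$, apply the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS} to a $d$-fold primitive of $\phi$, cut off below $-K-1$. This gives $\phi(D)=\int R^{d+1}d\mu(\zeta)$, where $\mu$ is independent of $W$ and has a compactly supported density which is $O(|\operatorname{Im}\zeta|^N)$ for every $N$.

\begin{lemma}\label{A1}
For $|\alpha|\le2$ and all $N$ we have $\norm{\chi_i\partial^\alpha\phi(D)\chi_j}_1\le C_N\jp{i-j}^{-N}$. If a second operator $D'$ of the same kind agrees with $D$ on the ball of radius $r$ about $i$, then
\[
\norm{\chi_i\partial^\alpha(\phi(D)-\phi(D'))\chi_j}_1\le C_N\jp r^{-N}\jp{i-j}^{-N}.
\]
The constants depend only on $N,K,d$ and $\phi$. Finally, $\tr\chi_i\phi(D)\chi_i$ is continuous under $L_{2,\rm loc}$-convergence of potentials bounded by $K$.
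\end{lemma}

\begin{proof}
The first bound follows from \eqref{CT} and H\"older's inequality for Schatten norms. For the second, let $\kappa$ be a cut-off supported in the ball and equal to $1$ on the ball of half the radius. Use the identity $\kappa R-R'\kappa=R'[-\Delta,\kappa]R$ in each of the $d+1$ factors. By \eqref{CT} this gives the bound $C_N\jp r^{-N}$, which we combine with the first bound.

For the last claim, $R(1-\Delta)=1+R(\zeta+1-W)$ depends strongly continuously on $W$, and $(1-\Delta)^{-1}\chi_j$ is in the Schatten class of order $d$. So $R\chi_j$ is continuous in that class, and dominated convergence applies.
\end{proof}

In the next lemma the operators act on the plane, on a cylinder with quasi-periodic conditions, or on a half-cylinder with a Dirichlet condition at its end. In the last two cases, ``ball'' means a slab $\{|x-x_0|<r\}$.

\begin{lemma}\label{A2}
Given $K$, $E$ and $\delta>0$, there is $r>0$ with the following property. Let $v$ be in the domain of $D$. Suppose that, on the ball of radius $r$ about each point of $\supp v$, the operator $D$ differs by a potential of size at most $\delta/4$ from some operator $D'$ with $\dist(E,\sigma(D'))\ge\delta$. Then $\norm{(D-E)v}\ge\frac\delta2\norm v$.
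\end{lemma}

\begin{proof}
Take a smooth partition $\sum\kappa_i^2=1$ with supports of diameter less than $r$, bounded overlap, and derivatives $O(1/r)$. Then
\[
\tfrac34\delta\norm{\kappa_iv}\le\norm{\kappa_i(D-E)v}+\norm{[\Delta,\kappa_i]v}.
\]
Taking $\ell_2$-norms in $i$ gives $\frac34\delta\norm v\le\norm{(D-E)v}+Cr^{-1}\norm v_{H^1}$. Since $\norm v_{H^1}\le C(\norm v+\norm{(D-E)v})$, the claim follows for large $r$.
\end{proof}

\end{document}
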